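\documentclass[10pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\kA}{\mathcal A}
\newcommand{\kN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sO}{\mathsf O}
\newcommand{\sK}{\mathsf K}
\newcommand{\tS}{\widetilde S}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\no}[1]{\bigl\llbracket #1\bigr\rrbracket}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
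\DeclareMathOperator{\CT}{\mathsf{CT}}

\begin{document}

\title[The Drinfeld--Beck isomorphism over the integers]{The Drinfeld--Beck isomorphism over $\ZZ[v,v^{-1}]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, Secondary 16G20, 05E05}
\keywords{Quantum affine algebras, divided powers, Hall--Littlewood functions, Hall algebras}

\begin{abstract}
We give a presentation by loop generators and explicit relations of Lusztig's integral form of a quantum affine algebra. It holds over $\ZZ[v,v^{-1}]$ in every affine type except $A_{2n}^{(2)}$, where the divided powers of the loop generators do not generate this form. The same relations define the divided power form of the quantum loop algebra of any simply-laced Kac--Moody algebra. The principal relation is a closed formula which commutes two arbitrary divided powers by means of rectangular Hall--Littlewood functions.
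\end{abstract}

\maketitle

\section{Introduction}

\noindent
This article is concerned with the ring of coefficients over which the two descriptions of a quantum affine algebra agree. The description by loop generators was proposed by Drinfeld \cite{Dr}. Over the field of rational functions in $v$, its equivalence with the Drinfeld--Jimbo description was proven by Beck \cite{Be} in the untwisted types and by Damiani \cite{Da} in general. Burban and Schiffmann \cite{BS} derived the case of $\widehat{\mathfrak{sl}}_2$ from the tilting equivalence between the Kronecker quiver and $\mathbb P^1$. Their isomorphism is defined over the ring $R$ obtained from $\QQ[v,v^{-1}]$ by inverting all $1-v^n$. Weighted projective lines lead in a similar way to the quantum loop algebras of star-shaped graphs, see \cite{Sc,BS2,DJX}.

These isomorphisms cannot be specialized at a root of unity or reduced modulo a prime. For such purposes one uses Lusztig's form, which is generated by divided powers over $\kA=\ZZ[v,v^{-1}]$. It was studied in terms of loop generators by Chari and Pressley \cite{CP}, and bases were constructed in \cite{Gav,BCP,BN}. In these works, as in \cite{BS}, the integral form is given as a \emph{subalgebra} of the generic algebra. For $v=1$, straightening rules go back to Garland \cite{Ga}; see also \cite{DP,Pa}, and \cite{JJ} for recent work on integral forms in twisted quantum types. As far as we know, defining relations of Drinfeld type over $\kA$ have not been given before, even for $\widehat{\mathfrak{sl}}_2$.

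In Definition \ref{D:main} we introduce an $\kA$--algebra $\sD$ by generators and relations. Each relation is a divided power version of one of Drinfeld's.

\begin{maintheorem}
\begin{enumerate}
\item In every affine type other than $A_{2n}^{(2)}$, twisted or not, the Drinfeld--Beck map is an isomorphism from $\sD$ onto Lusztig's integral form.
\item For every simply-laced Kac--Moody algebra, $\sD$ is isomorphic to the divided power form of the quantum loop algebra.
\end{enumerate}
\end{maintheorem}

\noindent
These are Theorems \ref{T:affine} and \ref{T:KM}. Being presentations over $\kA$, they remain valid over any commutative ring and at any invertible value of $v$. Part (2) covers the graphs of all weighted projective lines. The exception in part (1) is necessary, see Proposition \ref{P:A2n}. We do not attempt to repair that case by adding generators, and we do not treat loop algebras of non-simply-laced Kac--Moody algebras of infinite type.

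We take the theory over $\QQ(v)$ as known, so the point is to show that $\sD$ has no torsion. There are three steps. The first is the commutation formula of Theorem \ref{T:comm}. It extends an identity of Chari and Pressley from neighbouring modes to arbitrary ones. The second is an integral variant of the argument by which Serre proved his presentation of semisimple Lie algebras. It settles the affine types. The third shows that the integral $K$--theoretic Hall algebra of a simply-laced preprojective algebra is defined by relations of rank two. Varagnolo and Vasserot \cite{VV} identified this Hall algebra with a half of the quantum loop algebra over $\QQ[v,v^{-1}]$ for quivers of finite and affine type other than $A_1^{(1)}$. Negu\c{t} \cite{Ne} did so over $\QQ(v)$ for all simply-laced quivers.

\vspace{1mm}
\noindent
\emph{Notation}. We put $[n]=(v^n-v^{-n})/(v-v^{-1})$, $y^{(n)}=y^n/[n]!$ and, for an invertible element $K$,
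$$
\qb{K;c}{n}=\prod_{s=1}^n\frac{Kv^{c-s+1}-K^{-1}v^{s-c-1}}{v^s-v^{-s}}.
$$
A subscript $i$ means that $v$ is replaced by $v_i$. Unadorned tensor products of $\kA$--modules are taken over $\kA$.

\section{Quantum loop algebras and their integral forms}

\noindent
We work in one of the following two settings.
\begin{itemize}
\item[(Aff)] $(a_{ij})$ is an affine Cartan matrix of type different from $A_{2n}^{(2)}$, indexed by $I\sqcup\{0\}$ and symmetrized by coprime positive integers $d_i$. We put $\ell_i=1$ in the untwisted types and $\ell_i=d_i$ in the twisted ones.
\item[(KM)] $(a_{ij})_{i,j\in I}$ is a generalized Cartan matrix whose off-diagonal entries are $0$ or $-1$. We put $d_i=\ell_i=1$.
\end{itemize}
Let $v_i=v^{d_i}$, and let $C_i=C^{\ell_i}$ for a variable $C$. For $i,j\in I$ put $g_{ij}=1$ if $a_{ij}=0$, and otherwise
$$
g_{ij}(u,z)=
\begin{cases}
(1-v_iuz)(1-v_i^{-1}uz) & \text{if } i=j,\\
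\prod_{l=0}^{-a_{ij}-1}\bigl(1-v_i^{a_{ij}+1+2l}uz\bigr)^{-1} & \text{if } i\ne j,\ \ell_i=\ell_j,\\
\bigl(1-u^{\ell_j}z^{\ell_i}\bigr)^{-1} & \text{if } \ell_i\ne\ell_j.
\end{cases}
$$
Writing $-\log g_{ij}(u,z)=\sum c_{rs}u^rz^s$, we set
$$
\Gamma_{ij}(u,w)=\exp\Bigl(\sum_{r,s>0}c_{rs}\,\frac{C_j^s-C_j^{-s}}{v_j^s-v_j^{-s}}\,u^rw^s\Bigr).
$$

We follow the conventions of \cite[Section 3]{Da}, except that our mode $r$ at the vertex $i$ is called $\ell_ir$ there. The quantum loop algebra $U$ is generated over $\QQ(v)$ by a central element $C^{\pm1}$ and by $K_i^{\pm1}$, $x^\pm_{i,r}$, $h_{i,s}$, where $i\in I$, $r\in\ZZ$ and $s\in\ZZ\setminus\{0\}$. It has an anti-involution
$$
\Omega:\quad v\mapsto v^{-1},\quad C\mapsto C^{-1},\quad K_i\mapsto K_i^{-1},\quad x^\pm_{i,r}\mapsto x^\mp_{i,-r},\quad h_{i,s}\mapsto h_{i,-s}.
$$
Write $x_i^\pm(\varphi)=\sum\varphi_rx^\pm_{i,r}$ for $\varphi=\sum\varphi_rz^r$, and put
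$$
Q_i^\pm(u)=\sum_{n\ge0}Q^\pm_{i,n}u^n=\exp\Bigl(-\sum_{r>0}\frac{h_{i,\pm r}}{[r]_i}u^r\Bigr),\qquad
\sum_{n\in\ZZ}\psi^\pm_{i,\pm n}u^n=\frac{Q_i^\pm(v_i^{\mp1}u)}{Q_i^\pm(v_i^{\pm1}u)}.
$$
In these terms, Drinfeld's relations are the following ones and their images under $\Omega$.
\begin{enumerate}
\item[(U1)] The $K_i$ and the $Q^+_{j,n}$ all commute, $K_ix^+_{j,r}=v_i^{a_{ij}}x^+_{j,r}K_i$, and
$$Q_i^+(u)Q_j^-(w)=\Gamma_{ij}(u,w)\,Q_j^-(w)Q_i^+(u).$$
\item[(U2)] For every Laurent polynomial $\varphi$,
\begin{align*}
Q_i^+(u)\,x_j^+(\varphi)&=x_j^+\bigl(\varphi\,g_{ij}(u,z)\bigr)\,Q_i^+(u),\\
x_j^-(\varphi)\,Q_i^+(u)&=Q_i^+(u)\,x_j^-\bigl(\varphi\,g_{ij}(u,C_jz)\bigr).
\end{align*}
\item[(U3)] $(v_i-v_i^{-1})[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\bigl(C_i^{-s}K_i\psi^+_{i,r+s}-C_i^{-r}K_i^{-1}\psi^-_{i,r+s}\bigr)$.
\item[(U4)] $x^+_{i,r+1}x^+_{i,s}-v_i^2x^+_{i,s}x^+_{i,r+1}=v_i^2x^+_{i,r}x^+_{i,s+1}-x^+_{i,s+1}x^+_{i,r}$.
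\item[(U5)] For each pair $i\ne j$, the quadratic and Drinfeld--Serre relations between the $x^+_{i,r}$ and the $x^+_{j,s}$, see \cite[Notation 3.9]{Da}.
\end{enumerate}
We need little about (U5). It implies that any two elements $x^+_{i,r}$, $x^+_{j,s}$ with $i\ne j$ satisfy the ordinary quantum Serre relation. In the setting (KM) it consists of the relation (U4) with $x^+_{i,s},x^+_{i,s+1},v_i^2$ replaced by $x^+_{j,s},x^+_{j,s+1},v^{a_{ij}}$, and of the usual cubic relations for $a_{ij}=-1$.

The algebra $U$ has commuting \emph{shift automorphisms} $t_i$. They are given by $x^\pm_{i,r}\mapsto x^\pm_{i,r\mp1}$ and $K_i\mapsto K_iC_i^{-1}$, the other generators being fixed. Let $U^>$, $U^<$ and $U^0$ be the subalgebras generated by the $x^+_{i,r}$, by the $x^-_{i,r}$ and by the remaining generators. We shall use the following known results.

\begin{theorem}\label{T:generic}
\begin{enumerate}
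\item The multiplication $U^<\otimes U^0\otimes U^>\to U$ is bijective. The algebra $U^>$ is defined by {\rm(U4)} and {\rm(U5)}. A basis of $U^0$ is formed by the products of a Laurent monomial in $C$ and the $K_i$, a monomial in the $Q^+_{i,n}$ and a monomial in the $Q^-_{i,n}$, where $n\ge1$.
\item In the setting {\rm(Aff)}, $U$ is isomorphic to the Drinfeld--Jimbo algebra with generators $E_i,F_i,K_i^{\pm1}$, $i\in I\sqcup\{0\}$. Here $C=K_\delta$, $x^+_{i,0}=E_i$ and $x^-_{i,0}=F_i$. The braid automorphism $T_{\lambda_i}$ of the $i$-th fundamental translation acts on the loop generators as $t_i$, up to signs.
\end{enumerate}
\end{theorem}

\begin{proof}
For (Aff), see \cite{Be} and \cite[Sections 4, 5 and 9]{Da}. For (KM), the first part is \cite[Theorem 3.2]{He}, where $C=1$. That proof consists in checking that the $x^-_{i,s}$ commute with the relations among the $x^+_{j,r}$, and the central element does not affect this. Indeed, replace $h_{i,r}$ by $C^{-r}h_{i,r}$ for $r<0$. Then $C$ disappears from the action of the $h_{i,r}$ on $U^>$, and it enters (U3) only through $(C^{-s}K_i)^{\pm1}$.
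\end{proof}

In the setting (Aff), let $U^{\mathrm L}$ be Lusztig's form, generated over $\kA$ by all $E_i^{(n)}$, $F_i^{(n)}$ and $K_i^{\pm1}$. It is a free $\kA$--module and it is stable under the extended affine braid group, see \cite{Lu}. Let $\sO$ be its intersection with the algebra of Laurent polynomials in the $K_i$. This ring is generated by the $K_i^{\pm1}$ and the $\qb{K_i;c}{n}_i$ for $i\in I\sqcup\{0\}$. In the setting (KM), let $\sO$ be the $\kA$--algebra generated by the $K^{\pm1}$ and the $\qb{K;c}{n}$ for $K\in\{C\}\cup\{K_i\}_{i\in I}$.

In both cases $\sO$ is a tensor product of Lusztig's tori of rank one, hence free over $\kA$, see \cite[Theorem 6.7]{Lu2}. It is stable under $\Omega$, under the $t_i$, and under the automorphisms $\sigma_j:K_i\mapsto v_i^{a_{ij}}K_i$, $C\mapsto C$. It contains all $\qb{K_iC_i^r;c}{n}_i$ and $\qb{C_i;c}{n}_i$, by the $q$--Vandermonde identity and, in the setting (Aff), braid invariance.

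\begin{definition}
The \emph{divided power form} $U_\kA$ is the $\kA$--subalgebra of $U$ generated by $\sO$ and all $x_{i,r}^{\pm(n)}$. We denote by $U^>_\kA$ and $U_\kA^<$ the subalgebras generated by the $x_{i,r}^{+(n)}$ and by the $x_{i,r}^{-(n)}$.
\end{definition}

\begin{lemma}\label{L:Gamma}
The coefficients of $\Gamma_{ij}$ belong to $\sO$.
\end{lemma}

\begin{proof}
By the Cauchy identity \cite[I.4]{Ma}, the coefficients of $\exp(\sum a_sb_sw^s/s)$ are integral polynomials in those of $\exp(\sum a_sw^s/s)$ and $\exp(\sum b_sw^s/s)$. Take for the first series $g_{ij}(u,w)^{-1}$, and put $b_s=(C_j^s-C_j^{-s})/(v_j^s-v_j^{-s})$. By the $q$--binomial theorem, the second series is $\sum_n\qb{C_j;n-1}{n}_jw^n$.
\end{proof}

Next we recall the shuffle algebra of one vertex, which is the Hall algebra of vector bundles on $\mathbb P^1$ in the form found by Kapranov \cite{Ka}. Let $S_n$ be the $\kA$--module of symmetric Laurent polynomials in a set $Z$ of $n$ variables. The sum $S=\bigoplus_{n\ge0}S_n$ is an algebra under
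$$
(f*g)(Z)=\sum_{Z=Z'\sqcup Z''}f(Z')g(Z'')\prod_{z\in Z',\,w\in Z''}\zeta(z,w),\qquad \zeta(z,w)=\frac{vz-v^{-1}w}{z-w}.
$$
Write $Z^r=\prod_{z\in Z}z^r$ and $t=v^{-2}$. The following facts are immediate from the definition and the triangularity of the Hall--Littlewood polynomials $P_\lambda(Z;t)$, see \cite[III.1--2]{Ma}.
\begin{itemize}
\item The element $Z^r\in S_n$ is the $n$-th divided power of $z^r\in S_1$.
\item A product of such divided powers with strictly decreasing $r$ is a power of $v$ times some $P_\lambda(Z;t)$. These products form an $\kA$--basis of $S$.
\end{itemize}
The elements $z^r$ satisfy (U4), which suffices to order any monomial. Hence $S\otimes\QQ(v)$ is defined by (U4). The substitution $f\mapsto\bar f$ which inverts $v$ and all the variables is a ring automorphism of $S$. Multiplication by $\prod_{z\in Z}\varphi(z)$ is an algebra endomorphism, for any $\varphi$.

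Let $S^i$ be the $\kA$--algebra $S$ with $v_i$ in place of $v$ in $\zeta$. By Theorem \ref{T:generic}, the maps $x_i^\pm$ extend to an injective homomorphism $x_i^+:S^i\to U_\kA$ and an injective anti-homomorphism $x_i^-:S^i\to U_\kA$. They satisfy $\Omega\bigl(x_i^\pm(f)\bigr)=x_i^\mp(\bar f)$.

\section{Commutation of divided powers}

\noindent
In this section we fix a vertex $i$ and omit it from the notation. Thus $v$ and $C$ stand for $v_i$ and $C_i$.

We use plethystic notation for symmetric functions: $p_r[X\pm X']=p_r[X]\pm p_r[X']$, and $p_r[cX]=c^rp_r[X]$ for a monomial $c$ in $v$, $C$ and the variables. Define a formal alphabet $Y$ by
$$
\sum_{n\ge0}(-u)^ne_n[Y]=Q^+(vu).
$$
Let $Z$ and $W$ be finite sets of variables. Then $F[Y-Z-CW]$ is obtained from a symmetric function $F$ by the substitution
$$
\sum_{n\ge0}(-u)^ne_n\longmapsto Q^+(vu)\prod_{z\in Z}(1-uz)^{-1}\prod_{w\in W}(1-Cuw)^{-1}.
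$$
The Hall--Littlewood function $P_\lambda$ with parameter $t$ belongs to $\ZZ[t][e_1,e_2,\dots]$. Hence $P_\lambda[Y-Z-CW]$ is a finite sum of terms $g(W)\,q\,f(Z)$ with $f,g\in S$ and $q\in\sO[Q_1^+,Q_2^+,\dots]$. On such terms we define the \emph{normal ordering}
$$
\no{g(W)\,q\,f(Z)}=x^-(g)\,q\,x^+(f).
$$

\begin{theorem}\label{T:comm}
Let $a,b\ge0$ and $m=r+s>0$. Then
\begin{equation}\label{E:comm}
x_r^{+(a)}x_s^{-(b)}=\sum_{k=0}^{\min(a,b)}v^{k(k-a-b)}\no{W^s\,(KC^{-s})^k\,P_{(m^k)}[Y-Z-CW]\,Z^r},
\end{equation}
where $|Z|=a-k$ and $|W|=b-k$ in the $k$-th summand, and $(m^k)$ is the partition with $k$ parts equal to $m$.
\end{theorem}

\noindent
For $a=b=1$ this is (U3). For $m=1$ it is, up to notation, \cite[Lemma 5.1]{CP}.

The proof needs two identities. Put $\Xi[X]=\exp\bigl(\sum_{r>0}(1-t^r)p_r[X]/r\bigr)$, so that $\Xi[uY]=\sum\psi^+_nu^n$. If $|Z|=N$, decomposition into partial fractions gives
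\begin{equation}\label{E:pf}
\Xi[uZ]=\prod_{z\in Z}\frac{1-tuz}{1-uz}=t^N+(1-t)\sum_{z\in Z}\frac{\rho_z}{1-uz},\qquad
\rho_z=\prod_{z'\ne z}\frac{z-tz'}{z-z'}.
\end{equation}
In particular, $(1-t)\sum\rho_z=1-t^N$. Note that $\prod_{z'\ne z}\zeta(z,z')=v^{N-1}\rho_z$. Jing's operators \cite{Ji} on symmetric functions are
$$
(B_rF)[X]=\CT_\xi\ \xi^r\,\Xi[X/\xi]\,F[X-\xi],
$$
where $\CT_\xi$ is the constant term and $\Xi$ is expanded in powers of $\xi^{-1}$. We abbreviate $P_{(m^k)}$ to $P_k$.

\begin{lemma}\label{L:Jing}
For $k\ge1$ we have $\ \sum_{j\ge0}z^j(B_{m-j}P_{k-1})[X]=P_k[X]-t^kP_k[X-v^2z]$.
\end{lemma}

\begin{proof}
The function $B_{r_1}\cdots B_{r_k}F$ is the constant term of
\begin{equation}\label{E:Jing}
\prod_p\xi_p^{r_p}\,\Xi[X/\xi_p]\ \prod_{p<q}\frac{1-\xi_p/\xi_q}{1-t\xi_p/\xi_q}\ F[X-\xi_1-\dots-\xi_k].
\end{equation}
For $k=2$, the middle factor becomes antisymmetric after multiplication by $\xi_1-v^2\xi_2$. This means that the $B_r$ satisfy (U4). So $\xi^r\mapsto B_r$ extends to a representation $B$ of $S\otimes\QQ(v)$, whose variables we now call $\xi_p$. By \cite[III, (2.11) and (2.15)]{Ma} we have $B_m^k1=(1-t)\cdots(1-t^k)P_k$. For $f_k=(\xi_1\cdots\xi_k)^m$ this gives
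$$
B(f_k)1=v^{-k(k+1)/2}(v-v^{-1})^kP_k.
$$
Put $\theta=\prod_{p=1}^k(1-v^2z/\xi_p)/(1-z/\xi_p)$, a power series in $z$. For $F=1$, the substitution $X\mapsto X-v^2z$ multiplies \eqref{E:Jing} by $\theta$. Hence it sends $B(f_k)1$ to $B(f_k\theta)1$.

If $1_{k-1}$ denotes the constant $1\in S_{k-1}$, then \eqref{E:pf} says that
$$
(v-v^{-1})\,\frac1{1-z\xi}*1_{k-1}=v^k\prod_{p=1}^k\frac{1-tz\xi_p}{1-z\xi_p}-v^{-k}.
$$
Invert $v$ and the $\xi_p$, and multiply by $f_k$. We obtain
$$
(v-v^{-1})\,\frac{\xi^m}{1-z/\xi}*f_{k-1}=v^kf_k-v^{-k}f_k\theta.
$$
Now apply $B$, evaluate on $1$, and divide by $v^{-k(k-1)/2}(v-v^{-1})^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comm}]
Applying a power of the shift automorphism, we may assume that $r=0$ and $s=m$. We shall use (U3) only when the sum of the modes is positive. Replacing each $x^-_n$ by $C^nx^-_n$ removes $C$ from this relation, from (U2) and from \eqref{E:comm}. So we may calculate as if $C=1$. Put $x=x_0^+$.

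Let $g\in S_{n+1}$ be a polynomial divisible by all its variables, and let $|W|=n$. We claim that
\begin{equation}\label{E:der}
(v-v^{-1})[x,x^-(g)]=v^{-n}\no{K\,\CT_\xi\ g(W,\xi)\,\Xi[(Y-W)/\xi]}.
\end{equation}
It suffices to take $x^-(g)=x^-_{s_0}\cdots x^-_{s_n}$ with all $s_l>0$. Then $g$ is the sum over all permutations of $\prod_lw_l^{s_l}\prod_{l<p}\zeta(w_p,w_l)$. Observe that $v^{-n}\Xi[-W/\xi]=\prod_{w\in W}\zeta(\xi,w)^{-1}$. Consider the terms of $g(W,\xi)$ in which $\xi$ occupies the place $l$, and divide them by $\prod_w\zeta(\xi,w)$. The result is $\xi^{s_l}$ times the shuffle product of the other $n$ factors, where each factor with $p>l$ is multiplied by
$$
\frac{\zeta(w_p,\xi)}{\zeta(\xi,w_p)}=v^{-2}\,\frac{1-v^2w_p/\xi}{1-v^{-2}w_p/\xi}.
$$
By (U1) and (U2), this is the effect of moving $K\,\Xi[Y/\xi]$ to the right of $x^-_{s_p}$. Since $(v-v^{-1})[x,x^-_{s_l}]=\CT_\xi\,\xi^{s_l}K\,\Xi[Y/\xi]$, the equality \eqref{E:der} is the Leibniz rule.

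Similarly, (U2) gives, for any symmetric function $F$ and $Z=\{z\}$,
\begin{equation}\label{E:hecke}
x\,F[Y]=\no{F[Y-z-v^2z]}.
\end{equation}

We now argue by induction on $a$, the case $a=0$ being trivial. Put $c_{a,k}=v^{k(k-a-b)}$ and multiply \eqref{E:comm} by $x$ on the left. We compute the part $\no{W^mK^k\Phi_k}$ of the result with $|W|=b-k$ and $|Z|=N:=a+1-k$. Let $X=Y-Z-W$. There are two contributions to $\Phi_k$.

The first comes from the $k$-th summand, when $x$ is moved past $x^-(\cdot)$ and the commutator is dropped. By \eqref{E:hecke} it equals
\begin{equation}\label{E:first}
c_{a,k}\,t^kv^{N-1}\sum_{z\in Z}\rho_z\,P_k[X-v^2z].
\end{equation}
The second is present for $k\ge1$ and comes from the commutator in the $(k-1)$-st summand. By \eqref{E:der} it equals
$$
\frac{c_{a,k-1}\,v^{k-b}}{v-v^{-1}}\ \CT_\xi\ \xi^m\,\Xi[Z/\xi]\,\Xi[X/\xi]\,P_{k-1}[X-\xi].
$$
The coefficient in front is $c_{a,k}v^{N-1}/(1-t)$. By \eqref{E:pf} and Lemma \ref{L:Jing}, the constant term is
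\begin{multline*}
t^N(1-t^k)P_k[X]+(1-t)\sum_{z\in Z}\rho_z\bigl(P_k[X]-t^kP_k[X-v^2z]\bigr)\\
=(1-t^{a+1})P_k[X]-(1-t)\,t^k\sum_{z\in Z}\rho_z\,P_k[X-v^2z].
\end{multline*}
The last sum cancels \eqref{E:first}, and therefore
$$
\Phi_k=c_{a,k}\,v^{a-k}\,\frac{1-t^{a+1}}{1-t}\,P_k[X]=[a+1]\,c_{a+1,k}\,P_k[X].
$$
For $k=0$, the expression \eqref{E:first} alone equals $[a+1]$. Since $x\cdot x^{(a)}=[a+1]x^{(a+1)}$, the theorem follows.
\end{proof}

\begin{corollary}[\cite{CP}]\label{C:Q}
The elements $Q_n^\pm$ belong to $U_\kA$.
\end{corollary}

\begin{proof}
Take $m=1$ and $a=b=n$. Since $P_{(1^n)}=e_n$, the last summand of \eqref{E:comm} is $Q_n^+$ times a unit of $\sO$. The other summands involve only $Q_l^+$ with $l<n$. Use induction and $\Omega$.
\end{proof}

\section{The integral Drinfeld realization}

\begin{definition}\label{D:main}
The $\kA$--algebra $\sD$ is generated by the algebra $\sO$, by elements $Q^\pm_{i,n}$ for $i\in I$ and $n\ge1$, and by elements $x_i^\pm(f)$ depending $\kA$--linearly on $f\in S^i$. We write $Q^\pm_{i,0}=1$, and $x_{i,r}^{\pm(n)}=x_i^\pm(Z^r)$ for $|Z|=n$. The relations are the following ones and their images under $\Omega$, where $\Omega(Q^\pm_{i,n})=Q^\mp_{i,n}$ and $\Omega\bigl(x_i^\pm(f)\bigr)=x_i^\mp(\bar f)$.
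\begin{enumerate}
\item[(D1)] The $Q^+_{i,n}$ commute with each other and with $\sO$. For $c\in\sO$ and $f\in S^j_n$,
$$
c\,x_j^+(f)=x_j^+(f)\,\sigma_j^n(c),\qquad Q_i^+(u)Q_j^-(w)=\Gamma_{ij}(u,w)\,Q_j^-(w)Q_i^+(u).
$$
\item[(D2)] For $f\in S^j$,
\begin{align*}
Q_i^+(u)\,x_j^+(f)&=x_j^+\Bigl(f\prod\nolimits_{z\in Z}g_{ij}(u,z)\Bigr)\,Q_i^+(u),\\
x_j^-(f)\,Q_i^+(u)&=Q_i^+(u)\,x_j^-\Bigl(f\prod\nolimits_{z\in Z}g_{ij}(u,C_jz)\Bigr).
\end{align*}
\item[(D3)] The elements $x_{i,r}^{+(a)}$ and $x_{j,s}^{-(b)}$ commute if $i\ne j$. If $i=j$ and $r+s>0$, they satisfy \eqref{E:comm}. Moreover,
$$
x_{i,r}^{+(a)}x_{i,-r}^{-(b)}=\sum_{k=0}^{\min(a,b)}x_{i,-r}^{-(b-k)}\qb{K_iC_i^r;\,2k-a-b}{k}_ix_{i,r}^{+(a-k)}.
$$
\item[(D4)] The map $x_i^+:S^i\to\sD$ is a homomorphism of unital algebras.
\item[(D5)] For $i\ne j$, $n\ge1$, $m>-na_{ij}$ and all $r,s\in\ZZ$,
$$
\sum_{a+b=m}(-1)^b\,v_i^{b(na_{ij}+m-1)}\,x_{i,r}^{+(a)}x_{j,s}^{+(n)}x_{i,r}^{+(b)}=0.
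$$
\end{enumerate}
\end{definition}

All coefficients are integral, by Lemma \ref{L:Gamma} and the remarks preceding Theorem \ref{T:comm}. All these relations hold in $U$. For (D1), (D2) and (D4) this follows from Section 2. The relation (D3) follows from Theorem \ref{T:comm} and from \cite[Corollary 3.1.9]{Lu}, applied to the $\mathfrak{sl}_2$--triple $(x^+_{i,r},x^-_{i,-r},K_iC_i^r)$. Finally, (D5) is Lusztig's higher Serre relation \cite[Proposition 7.1.5]{Lu}. In view of Corollary \ref{C:Q}, we get a surjective homomorphism
$$
\pi:\sD\longrightarrow U_\kA.
$$
Note that no quadratic relation between $x_i^+$ and $x_j^+$ is imposed for adjacent vertices.

Let $\sD^0$ be the subalgebra generated by $\sO$ and the $Q^\pm_{i,n}$. By (D1), it is spanned over $\sO$ by ordered monomials, whose images in $U$ are independent. Hence $\sD^0$ is free over $\kA$ and $\pi$ is injective on it. Let $\tS$ be the free product of the $\kA$--algebras $S^i$, graded by $\NN^I=\bigoplus\NN\alpha_i$. We have a homomorphism $x^+$ and an anti-homomorphism $x^-$ from $\tS$ to $\sD$. Put
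$$
\kN=\ker(\pi\circ x^+),\qquad\text{so that}\quad \tS/\kN=U_\kA^>.
$$

\begin{lemma}\label{L:straight}
For $f\in\tS_\beta$ and $g\in\tS_\gamma$ we have
$$
[x^+(f),x^-(g)]\in\sum_{0\ne\kappa\in\NN^I}x^-(\tS_{\gamma-\kappa})\,\sD^0\,x^+(\tS_{\beta-\kappa}).
$$
Consequently, $\sD=x^-(\tS)\,\sD^0\,x^+(\tS)$.
\end{lemma}

\begin{proof}
The series $g_{ij}$ are invertible, so (D1) and (D2) give $\sD^0x^\pm(\tS_\beta)=x^\pm(\tS_\beta)\sD^0$. We may assume that $f$ and $g$ are products of divided powers. If each has one factor, the claim is (D3) or its image under $\Omega$. Otherwise, apply the Leibniz rule and use induction on the height of $\beta+\gamma$, both for the resulting commutators and to reorder the resulting products.
\end{proof}

We want to show that $x^+(\kN)=0$ in $\sD$. Since $\sD$ might have torsion, we use an argument which involves no division.

Let $D$ be an algebra equipped with a homomorphism from Lusztig's form $U_\kA(\mathfrak{sl}_2)$. We say that $y\in D$ has \emph{weight} $k$ if $c(K)\,y=y\,c(v^kK)$ for all $c(K)$ in the torus of $U_\kA(\mathfrak{sl}_2)$. In this case put
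$$
\ad_m(y)=\sum_{a+b=m}(-1)^bv^{b(k+m-1)}E^{(a)}yE^{(b)},
$$
and call $y$ \emph{finite} if $\ad_m(y)=0$ for $m\gg0$.

\begin{lemma}\label{L:sl2}
\begin{enumerate}
\item A product of finite elements is finite.
\item A finite element of weight $k>0$ which commutes with all $F^{(n)}$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $e(u)=\sum v^{-n(n-1)/2}E^{(n)}u^n$ has the inverse $\sum(-1)^nv^{n(n-1)/2}E^{(n)}u^n$. Therefore
$$
y(u):=\sum_mv^{-m(m-1)/2}\ad_m(y)\,u^m=e(u)\,y\,e(v^ku)^{-1}.
$$
It follows that $(yy')(u)=y(u)\,y'(v^ku)$, which proves (1).

Recall that $U_\kA(\mathfrak{sl}_2)$ is a Hopf algebra over $\kA$, with $\Delta(E)=E\otimes1+K\otimes E$ and $\Delta(F)=F\otimes K^{-1}+1\otimes F$. Consider its adjoint action on $D$. Then $E^{(m)}$ sends $y$ to $\ad_m(y)$, and $c(K)$ sends $y$ to $c(v^k)y$. The left tensor factors of $\Delta(F^{(n)})$ are divided powers of $F$, so they commute with $y$. By the antipode axiom, $F^{(n)}$ sends $y$ to zero for $n>0$. Now $F^{(n)}E^{(n)}$ is congruent to $\qb{K^{-1};0}{n}$ modulo the left ideal generated by these elements. Hence, for all large $n$,
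$$
0=\qb{-k}{n}y=(-1)^n\qb{n+k-1}{k-1}y.
$$
If $\qb{N}{j}y=0$ for all large $N$ and some $j>0$, then the $q$--Pascal rule gives the same for $j-1$. Descending to $j=0$, we obtain $y=0$.
\end{proof}

\begin{proposition}\label{P:vanish}
Let $J\subseteq I$ be a subset such that $(a_{ij})_{i,j\in J}$ is of finite type. Then $x^+(\kN_\beta)=0$ for all $\beta\in\NN^J$.
\end{proposition}

\begin{proof}
We use induction on the height of $\beta$, noting that $\kN_0=0$. Let $\beta\ne0$, $f\in\kN_\beta$ and $y=x^+(f)$. The invariant form is positive definite on $\ZZ^J$, so there is $i\in J$ with $k=\langle\alpha_i^\vee,\beta\rangle>0$. Write $y$ as a linear combination of products of divided powers $x_{j,s}^{+(n)}$, and choose $r$ larger than all modes $s$ which occur. By (D1), (D3) and (D4), the assignment
$$
E^{(n)}\mapsto x_{i,r}^{+(n)},\qquad F^{(n)}\mapsto x_{i,-r}^{-(n)},\qquad c(K)\mapsto c(K_iC_i^r)
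$$
defines a homomorphism to $\sD$ from Lusztig's form of $\mathfrak{sl}_2$ with parameter $v_i$. Indeed, these relations determine the products of the elements $F^{(b)}c(K)E^{(a)}$. The element $y$ has weight $k$.

We check that $y$ is finite. For $j\ne i$, the element $x_{j,s}^{+(n)}$ is finite by (D5). For $j=i$ the question concerns the torsion-free algebra $S^i$, so we may work over $\QQ(v)$. There $\ad_1$ is a twisted derivation and $\ad_m=\ad_1^m/[m]_i!$. By (U4),
$$
\ad_1(z^{r-1})=0,\qquad \ad_1(z^s)=v_i^2\,z^{r-1}*z^{s+1}-z^{s+1}*z^{r-1}\quad\text{for } s<r-1.
$$
Thus $\ad_1$ preserves the subalgebra generated by the $z^s$ with $s<r$. In this subalgebra, a non-zero homogeneous element in $n$ variables has degree at most $n(r-1)$. Since $\ad_1$ adds one variable and raises the degree by $r$, it is locally nilpotent there. By Lemma \ref{L:sl2}(1), $y$ is finite.

Next, Lemma \ref{L:straight} allows us to write
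$$
\bigl[y,x_{i,-r}^{-(n)}\bigr]=\sum_px_i^-(g_p)\,q_p\,x^+(f_p),
$$
where the $g_p\otimes q_p$ are distinct elements of a basis of $S^i\otimes\sD^0$ and $f_p\in\bigoplus_{\beta'<\beta}\tS_{\beta'}$. The map $\pi$ kills the left-hand side. By Theorem \ref{T:generic}(1), all $f_p$ belong to $\kN$. By induction, $x^+(f_p)=0$. Hence $y$ commutes with all $F^{(n)}$, and $y=0$ by Lemma \ref{L:sl2}(2).
\end{proof}

\begin{lemma}\label{L:criterion}
Assume that $x^+(\kN)=0$ and that $U_\kA^>$ is flat over $\kA$. Then $\pi$ is an isomorphism.
\end{lemma}

\begin{proof}
By $\Omega$, the analogous assumptions hold for $x^-$ and $U_\kA^<$. Lemma \ref{L:straight} gives a surjection $U_\kA^<\otimes\sD^0\otimes U_\kA^>\to\sD$. Its source is flat, hence torsion-free. So its composition with $\pi$ is injective by Theorem \ref{T:generic}(1).
\end{proof}

\section{The Drinfeld--Beck isomorphism for Lusztig's form}

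\noindent
In this section we are in the setting (Aff), except in Proposition \ref{P:A2n}. The next lemma is well known in the untwisted types, see \cite{CP}. We give a uniform proof.

\begin{lemma}\label{L:gen}
We have $U_\kA=U^{\mathrm L}$.
\end{lemma}

\begin{proof}
The inclusion $U_\kA\subseteq U^{\mathrm L}$ follows from Theorem \ref{T:generic}(2) and braid invariance. For $\widehat{\mathfrak{sl}}_2$ we have equality, because $E_0$ and $F_0$ are $x_1^-$ and $x^+_{-1}$ up to units of $\sO$.

In general, let $U_i$ be the subalgebra generated by $\sO$ and all $x_{i,r}^{\pm(n)}$ for a fixed $i\in I$. By the case of $\widehat{\mathfrak{sl}}_2$ and a shift, $U_i$ is generated by $\sO$ and the divided powers of either of the quadruples
$$
\{x^+_{i,0},\,x^-_{i,0},\,x^-_{i,1},\,x^+_{i,-1}\},\qquad \{x^+_{i,0},\,x^-_{i,0},\,x^+_{i,1},\,x^-_{i,-1}\}.
$$
The extended affine braid group is generated by the $T_i$ and the $T_{\lambda_i}$ with $i\in I$. By Bernstein's relations, $T_i$ commutes with $T_{\lambda_j}$ for $j\ne i$, and $T_i^{-1}T_{\lambda_i}T_i^{-1}$ is the product of $T_{\lambda_i}^{-1}$ and of powers of these $T_{\lambda_j}$, see \cite{Be}. It follows that $T_i^{-1}$ maps the first quadruple onto the second, up to signs, powers of $v$ and monomials in $K_i^{\pm1}$, $C^{\pm1}$. So $T_i^{\pm1}$ preserves $U_i$.

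For $j\ne i$, the elements $T_i^{\pm1}(E_j^{(n)})$ are $\kA$--linear combinations of products $E_i^{(a)}E_j^{(n)}E_i^{(b)}$, see \cite[37.1.3]{Lu}. Applying powers of $T_{\lambda_j}$ and $\Omega$, we see that $T_i^{\pm1}(U_j)\subseteq U_\kA$. Hence $U_\kA$ is stable under the whole extended braid group.

Outside type $A_{2n}^{(2)}$ we have $\alpha_0=\delta-\theta$, where $\theta$ is conjugate under the finite Weyl group to a simple root $\alpha_i$ with $\ell_i=1$. So $\alpha_0=w(\alpha_i)$ for some $w$ in the extended affine Weyl group. Then $E_0^{(n)}=T_w(E_i^{(n)})$ and $F_0^{(n)}=T_w(F_i^{(n)})$ belong to $U_\kA$, see \cite[Remark 2.3]{Da}.
\end{proof}

\begin{theorem}\label{T:affine}
In every affine type different from $A_{2n}^{(2)}$, the map $\pi$ is an isomorphism of $\ZZ[v,v^{-1}]$--algebras from $\sD$ onto Lusztig's form $U^{\mathrm L}$.
\end{theorem}

\begin{proof}
Proposition \ref{P:vanish} with $J=I$ gives $x^+(\kN)=0$. Let $\varepsilon$ be the augmentation of $U^<$. Let $\varepsilon^0$ be the linear form on $U^0$ which equals $1$ on the Laurent monomials in $C$ and the $K_i$, and which vanishes on the other basis elements. Then $\varepsilon^0(\sD^0)\subseteq\kA$. By Lemma \ref{L:straight}, the map $\varepsilon\otimes\varepsilon^0\otimes\mathrm{id}:U\to U^>$ restricts to a projection of $U_\kA$ onto $U_\kA^>$. By Lemma \ref{L:gen}, $U_\kA=U^{\mathrm L}$ is free. So $U_\kA^>$ is flat, and Lemma \ref{L:criterion} applies.
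\end{proof}

\begin{corollary}
Let $\kA\to\Bbbk$ be any homomorphism of commutative rings. Then $U^{\mathrm L}\otimes\Bbbk$ is defined over $\sO\otimes\Bbbk$ by the relations of Definition \ref{D:main}. This applies in particular to the restricted specializations at all roots of unity, in all characteristics.
\end{corollary}

\begin{remark}
For $\widehat{\mathfrak{sl}}_2$, extension of scalars to $R$ gives back the Drinfeld--Beck isomorphism of \cite{BS}, up to the normalizations used there. The Coxeter transformation of \cite{BS} is the square of the shift. The shifts permute the relations of Definition \ref{D:main}, so they act on $\sD$ and commute with $\pi$.
\end{remark}

In the remaining type, the divided powers of the loop generators do not suffice. For $A_2^{(2)}$ and $v=1$ this was found by Damiani and Paolini \cite{DP}; see also \cite{Pa,JJ}. Here is a short argument for all $n$. As in \cite{Da}, $\alpha_0$ is the longest simple root, $\delta=\alpha_0+2\sum_{i\in I}\alpha_i$, and $x^\pm_{i,r}$ has degree $\pm\alpha_i+r\delta$.

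\begin{proposition}\label{P:A2n}
In type $A_{2n}^{(2)}$, the subalgebra of $U^{\mathrm L}$ generated by $\sO$ and all $x_{i,r}^{\pm(m)}$ does not contain $F_0$.
\end{proposition}

\begin{proof}
Specialize to $\mathbb F_2$ with $v=1$. Let $M$ be the Verma module whose highest weight is the fundamental weight $\varpi_0$, with generator $\eta$. Call a word $F_{j_1}^{(b_1)}\cdots F_{j_l}^{(b_l)}\eta$ \emph{odd} if $b_p$ is odd for some $p$ with $j_p\ne0$. The other words have weights in $\varpi_0+L$, where $L=\ZZ\alpha_0+\sum_{i\in I}2\ZZ\alpha_i$. Since $a_{j0}$ is even, these weights pair evenly with $\alpha_j^\vee$ for all $j\in I$.

We claim that the span $M'$ of the odd words is a submodule. Applying $E_j^{(a)}$ to an odd word, we get a combination of words with exponents $b_q-k_q$, where $\sum k_q=a$ and $k_q=0$ unless $j_q=j$. Suppose that such a word is not odd, and let $p$ be the last place with $j_p\ne0$ and $b_p$ odd. Then $j_p=j$, the number $k_p$ is odd, and $k_q$ is even for $q>p$. The coefficient of our word contains the factor
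$$
\binom{\mu-b_p+\sum_{q\ge p}k_q}{k_p},
$$
where $\mu$ is the pairing of $\alpha_j^\vee$ with the weight of the original word to the right of the place $p$. The upper entry is even and the lower one is odd, so this factor vanishes in $\mathbb F_2$. This proves the claim.

The weights of $M/M'$ lie in $\varpi_0+L$. Hence $x_{i,r}^{\pm(m)}$ acts on it by zero for odd $m$. For even $m$, it changes the coefficient of $\alpha_0$ in a weight by an even number. On the other hand, $F_0\eta$ is non-zero in $M/M'$.
\end{proof}

\section{Hall algebras of preprojective algebras and the Kac--Moody case}

\noindent
From now on we are in the setting (KM). Lemma \ref{L:sl2} gives no information in a degree $\beta$ with $\langle\alpha_i^\vee,\beta\rangle\le0$ for all $i$. We show by a geometric argument that no new relations appear in such degrees. For equivariant $K$--theory we refer to \cite{Th} and \cite[Chapter 5]{CG}.

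Choose an orientation of the Dynkin graph. Let $V$ be an $I$--graded complex vector space of dimension $\beta$, let $G_\beta=\prod\GL(V_i)$, and let $X_\beta$ be the space of representations of the double quiver in $V$. Denote by $\mu$ the moment map and by $\Lambda_\beta\subseteq\mu^{-1}(0)$ Lusztig's variety of nilpotent modules over the preprojective algebra \cite{Lu3}. The group $\CC^\times$ scales $X_\beta$ by the character $v^{-1}$. We write $\sK(-)$ for the integral Grothendieck group of coherent sheaves equivariant under $\CC^\times$ and the relevant general linear groups. Put $H_\beta=\sK(\Lambda_\beta)$ and $H=\bigoplus H_\beta$.

We recall the associative product on $H$, see \cite{SV} and \cite[Section 2.2]{VV}. Fix $V''\subseteq V$ such that $V'=V/V''$ has dimension $\gamma$. Let $P$ be its stabilizer, with nilradical $\mathfrak n$. Let $\mathcal E$ be the set of $x\in X_\beta$ which preserve $V''$ and induce points of $\Lambda_\gamma$ on $V'$ and of $\Lambda_{\beta-\gamma}$ on $V''$. This is a vector bundle over $\Lambda_\gamma\times\Lambda_{\beta-\gamma}$, and $\mu:\mathcal E\to\mathfrak n$ is linear on its fibres. To get $a*b$, pull $a\boxtimes b$ back to $\mathcal E$, tensor with the Koszul complex of $\mu$, and push forward along the proper map $G_\beta\times^P(\mathcal E\cap\mu^{-1}(0))\to\Lambda_\beta$.

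The group $\sK(X_\beta)$ consists of Laurent polynomials which are symmetric in the variables of each colour $i\in I$. The push-forward $H_\beta\to\sK(X_\beta)$ turns $*$ into a shuffle product. Its kernel is $(1-v^2z/w)/(1-w/z)$ for equal colours, $1-vw/z$ for adjacent colours, and $1$ otherwise. As in \cite{VV}, we twist the product by multiplying $a\boxtimes b$ by a sign and a character. We choose these so that the first two kernels become $\zeta(z,w)$ and $\pm(z-vw)$, the sign being given by the orientation of the edge.

For $J\subseteq I$ put $H^J=\bigoplus_{\gamma\in\NN^J}H_\gamma$. Then $H^{\{i\}}=S^i$, and we obtain a homomorphism $\chi:\tS\to H$.

\begin{lemma}\label{L:flat}
The $\kA$--module $H_\beta$ is projective.
\end{lemma}

\begin{proof}
Let $W$ be a second copy of $V$. Nakajima's Lagrangian quiver variety $\mathfrak L$ is the quotient by the free action of $G_\beta$ of the set of pairs $(x,\phi)\in\Lambda_\beta\times\Hom_I(V,W)$ such that $\ker\phi$ contains no non-zero submodule. Let $G_W=\prod\GL(W_i)$. By \cite[Theorem 7.3.5]{Na}, the $G_W\times\CC^\times$--equivariant Grothendieck group $\sK(\mathfrak L)$ is free over the representation ring of this group. The weight of $\CC^\times$ on $\phi$ can be changed by an automorphism of $G_W\times\CC^\times$, and we take it to be zero. In particular, $\sK(\mathfrak L)$ is free over $\kA$.

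The open subset of $\mathfrak L$ on which $\phi$ is invertible is $\Lambda_\beta$. The flat pull-back $H_\beta\to\sK(\mathfrak L)$ which forgets $\phi$, followed by restriction to this subset, is the identity. So $H_\beta$ is a direct summand of $\sK(\mathfrak L)$.
\end{proof}

We use a stratification modelled on \cite[Section 12]{Lu3}. Fix $J\subseteq I$. Every module has a largest quotient supported on $J$. For $\gamma\in\NN^J$, let $\Lambda_\beta^\gamma$ be the set of modules for which this quotient has dimension $\gamma$. The union $\Lambda_\beta^{\ge n}$ of the strata with $|\gamma|\ge n$ is closed, and each stratum with $|\gamma|=n$ is open in it. For a closed invariant subset $T\subseteq\Lambda_\gamma$, let $\Lambda_\beta^T\subseteq\Lambda_\beta^\gamma$ be the set of modules for which the quotient lies in $T$.

\begin{lemma}\label{L:strata}
There is an isomorphism $\sK(T\times\Lambda^0_{\beta-\gamma})\cong\sK(\Lambda_\beta^T)$ with the following property. For $a\in\sK(T)$ and $b\in H_{\beta-\gamma}$, regard $a*b$ as a class on the closed set of modules having a quotient in $T$. Then its restriction to $\Lambda_\beta^T$ corresponds to the restriction of $a\boxtimes b$.
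\end{lemma}

\begin{proof}
Over a pair $(M',M'')$, the cokernel of the linear map $\mu$ is dual to $\Hom(M'',M')$. This space vanishes if $M'$ is supported on $J$ and $M''\in\Lambda^0_{\beta-\gamma}$. So over $T\times\Lambda^0_{\beta-\gamma}$ the kernel of $\mu$ is a subbundle $\mathcal E_0$, and the Koszul complex computes the restriction to $\mathcal E_0$. The preimage of $\Lambda_\beta^T$ under the proper map defining the product is $G_\beta\times^P\mathcal E_0$. It maps isomorphically onto $\Lambda_\beta^T$, because $V''$ is recovered as the submodule generated by the $V_l$ with $l\notin J$, which has constant dimension. It remains to apply the induction and Thom isomorphisms and to multiply by the twisting unit.
\end{proof}

Let $Z_i\subseteq\Lambda_\beta$ be the closed set of modules which map onto the simple module at $i$. Put $S^i_+=\bigoplus_{n>0}S^i_n$. The first step in the next proof is the Euler class argument of Atiyah and Bott \cite{AB}.

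\begin{lemma}\label{L:one}
The push-forward $\sK(Z_i)\to H_\beta$ and the multiplication $(S^i_+\otimes_{S^i}H)_\beta\to H_\beta$ are injective and have the same image.
\end{lemma}

\begin{proof}
Take $J=\{i\}$ and write $\Lambda^n=\Lambda_\beta^{n\alpha_i}$, so that $Z_i=\Lambda^{\ge1}$. Since $\Lambda_{n\alpha_i}$ is a point, Lemma \ref{L:strata} gives
\begin{equation}\label{E:stratum}
\sK(\Lambda^n)\cong S^i_n\otimes\sK(\Lambda^0_{\beta-n\alpha_i}).
\end{equation}
This group is graded by the weights of the centre of $\GL(V'_i)$.

Let $X^n\subseteq X^{\le n}\subseteq X_\beta$ be the sets on which the sum of the arrows ending at $i$ has corank $n$, respectively at most $n$. Then $X^n$ is a smooth closed subvariety of the open set $X^{\le n}$, and $\Lambda^n=\Lambda_\beta\cap X^n$. At a point with image $V''_i$, the fibre of the normal bundle $N$ is a quotient of $\bigoplus_{a_{ij}=-1}\Hom(V_j,V'_i)$. At the fixed points, the centre of $\GL(V_i')$ acts on it with weight one. By the self-intersection formula, the push-forward $\sK(\Lambda^n)\to\sK(\Lambda^{\le n})$ followed by the Gysin map of $X^n\subseteq X^{\le n}$ is multiplication by $\sum(-1)^p\bigwedge^pN^*$. This operator is the identity plus terms which strictly lower the weight. So it is injective, and so is the push-forward.

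Suppose that a class in $\sK(\Lambda^{\ge n})$ vanishes in $H_\beta$. By the above, its restriction to $\Lambda^n$ is zero, so it comes from $\sK(\Lambda^{\ge n+1})$. Iterating, we see that it is zero. Thus the groups $\sK(\Lambda^{\ge n})$ form a filtration of $H_\beta$ with quotients $\sK(\Lambda^n)$. By Lemma \ref{L:strata} and descending induction,
$$
\sK(\Lambda^{\ge n})=\sum_{m\ge n}S^i_m*H_{\beta-m\alpha_i}.
$$
In particular, $\sK(\Lambda_\beta^0)=(H/S_+^i*H)_\beta$ for all $\beta$.

Filter $S^i_+\otimes_{S^i}H$ by the images of $\bigoplus_{m\ge n}S^i_m\otimes H$. The $n$-th quotient is a quotient of $S^i_n\otimes(H/S^i_+*H)$. In degree $\beta$, the latter module maps isomorphically onto $\sK(\Lambda^n)$ by \eqref{E:stratum}. Hence the multiplication is injective.
\end{proof}

For $\beta\ne0$ the sets $Z_i$ cover $\Lambda_\beta$. The long exact localization sequences give the Mayer--Vietoris sequence for two closed subsets. By induction on the number of subsets, we obtain an exact sequence
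\begin{equation}\label{E:MV}
\bigoplus_{\{i,j\},\ i\ne j}\sK(Z_i\cap Z_j)\longrightarrow\bigoplus_i\sK(Z_i)\longrightarrow H_\beta\longrightarrow0.
\end{equation}
Together with Lemma \ref{L:one}, this shows by induction on $\beta$ that $\chi$ is surjective.

\begin{proposition}\label{P:ranktwo}
The ideal $\ker\chi$ is generated by its components in the degrees supported on at most two vertices.
\end{proposition}

\begin{proof}
Let $H'$ be the quotient of $\tS$ by the ideal generated by these components. It contains the algebras $H^J$ with $|J|\le2$. Let $\beta\ne0$ and assume that $H'\to H$ is bijective in all degrees smaller than $\beta$. By Lemma \ref{L:one}, multiplication in $H'$ defines maps
$$
s_i:\ \sK(Z_i)\cong(S^i_+\otimes_{S^i}H)_\beta=(S^i_+\otimes_{S^i}H')_\beta\longrightarrow H'_\beta,
$$
whose images together span $H'_\beta$. We claim that $s_i$ and $s_j$ agree on $\sK(Z_i\cap Z_j)$. Granting this, \eqref{E:MV} yields a surjective section $H_\beta\to H'_\beta$ of the projection, which is therefore bijective.

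To prove the claim, take $J=\{i,j\}$. For $\gamma\in\NN^J$, let $T_\gamma\subseteq\Lambda_\gamma$ be the set of modules which map onto both simple modules. Then $Z_i\cap Z_j$ is the union of the strata $\Lambda_\beta^{T_\gamma}$. The preprojective algebra of $J$ is of type $A_2$ or $A_1\times A_1$. It has finitely many indecomposable modules, and each of them admits a grading in which the arrows have degree one. So $T_\gamma$ has finitely many orbits under $G_\gamma\times\CC^\times$. Each stabilizer has a Levi factor $\prod\GL_{m_p}\times\CC^\times$, whose last factor projects isomorphically onto $\CC^\times$. For such an orbit $O$, it follows that
$$
\sK(O\times\Lambda^0_{\beta-\gamma})=\sK(O)\otimes\sK(\Lambda^0_{\beta-\gamma}).
$$
By right exactness of localization, $\sK(T_\gamma\times\Lambda^0_{\beta-\gamma})$ is spanned by external products.

By Lemma \ref{L:strata} and descending induction on $|\gamma|$, the group $\sK(Z_i\cap Z_j)$ is spanned by the classes $a*b$ with $a\in\sK(T_\gamma)$ and $b\in H_{\beta-\gamma}$. By Lemma \ref{L:one}, the image of $a$ in $H^J$ lies in both $S^i_+*H^J$ and $S^j_+*H^J$. Hence $s_i(a*b)$ and $s_j(a*b)$ are both equal to the product of $a$ and $b$ in $H'$.
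\end{proof}

\begin{lemma}\label{L:same}
We have $\ker\chi=\kN$.
\end{lemma}

\begin{proof}
Both $U$ and, by Lemma \ref{L:flat}, $H$ are torsion-free. So we may extend the scalars to $\QQ(v)$. By \cite{Ne}, for a simply-laced matrix the map $x^+_{i,r}\mapsto z^r$ is an embedding of $U^>$ into the shuffle algebra. Our kernels differ from those of \cite{Ne} by a symmetric factor, which does not affect this statement. Thus $\kN$ is the kernel of the composition of $\chi$ with the push-forward to $\bigoplus\sK(X_\beta)$. In particular, $\ker\chi\subseteq\kN$.

For the converse we must check (U5) in $H$. It suffices to show that $H_\beta\to\sK(X_\beta)$ is injective in the degrees of these relations. If $\beta=\alpha_i+\alpha_j$ with $a_{ij}=0$, then $X_\beta$ is a point. If $a_{ij}=-1$ and $\beta$ is $\alpha_i+\alpha_j$ or $2\alpha_i+\alpha_j$, then $\Lambda_\beta$ is the union of two complementary subspaces $L_1,L_2$ of $X_\beta$. Their Euler classes $\epsilon_p=\sum_l(-1)^l\bigwedge^lL_p^*$ are coprime in the factorial ring $\sK(X_\beta)$. A class in $H_\beta$ has the form $f_1[L_1]+f_2[L_2]$, and its image is $f_1\epsilon_2+f_2\epsilon_1$. If the image is zero, then $f_1=f\epsilon_1$ and $f_2=-f\epsilon_2$ for some $f$. The class is then zero, because $\epsilon_1[L_1]$ and $\epsilon_2[L_2]$ are both the class of the origin.
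\end{proof}

\begin{theorem}\label{T:KM}
For every simply-laced Kac--Moody algebra, the map $\pi:\sD\to U_\kA$ is an isomorphism of $\ZZ[v,v^{-1}]$--algebras. Moreover, $U_\kA^>$ is isomorphic to the Hall algebra $H$.
\end{theorem}

\begin{proof}
Since $\chi$ is surjective, Lemma \ref{L:same} gives $U_\kA^>\cong H$, which is flat by Lemma \ref{L:flat}. By Proposition \ref{P:ranktwo}, the ideal $\kN$ is generated in degrees supported on at most two vertices. Such subdiagrams are of finite type, so $x^+(\kN)=0$ by Proposition \ref{P:vanish}. The theorem now follows from Lemma \ref{L:criterion}.
\end{proof}

\end{document}
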